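\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newcommand{\ct}{\mathcal{T}}
\newcommand{\ab}{\mathcal{A}b}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ri}{\longrightarrow}
\newcommand{\mr}{\textup{Mod-}\ct^c}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
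\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fpd}{fpd}
\DeclareMathOperator{\pgldim}{pgldim}
\DeclareMathOperator{\SH}{SH}

\begin{document}

\title{When Brown representability for homology holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ct$ be a compactly generated triangulated category, with
subcategory of compact objects $\ct^c$. Beligiannis showed that if
$\ct$ has pure global dimension at most $2$, then every homological
functor $\{\ct^c\}^{op}\ri\ab$ comes from an object of $\ct$.
Christensen, Keller and Neeman found the first categories in which this
conclusion fails. They proved the converse of Beligiannis' theorem for
hereditary rings, and asked how the two conditions are related in
general.

We prove the converse whenever $\ct$ has compact generators with right
noetherian endomorphism rings, and under a weaker chain condition too.
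This covers the derived category of every noetherian ring, commutative
or not. Boolean rings show that a hypothesis is needed. When the
dimension exceeds $2$, the proof names a functor which comes from no
object.

Brown representability for homology turns out to be equivalent to the
continuum hypothesis in the complex motivic stable homotopy category,
and for modules over Morava $E$--theory of height at least $2$.
\end{abstract}

\keywords{Brown representability, triangulated category, purity, pure
global dimension, noetherian ring, continuum hypothesis}

\maketitle

\tableofcontents

\section*{Introduction}

We assume that the reader knows triangulated categories, but not the
theory of purity. We first recall the representability problem and what
is known about it. We then list the questions left open, state our
answers, and describe the idea of the proof.

Let $\ct$ be a compactly generated triangulated category, and let
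$\ct^c$ be its subcategory of compact objects. Each $X\in\ct$ defines a
homological functor
\[
\y X=\ct(-,X)\big|_{\ct^c}\colon\ \{\ct^c\}^{op}\ri\ab .
\]
Following \cite{CKN}, we name two properties which $\ct$ may have.
\begin{description}
\item[{[BRO]}] Each homological functor $\{\ct^c\}^{op}\ri\ab$ is
isomorphic to some $\y X$.
\item[{[BRM]}] Each natural transformation $\y X\ri\y Y$ comes from a
map $X\ri Y$.
\end{description}
Adams \cite{Adams}, extending work of Brown, proved both for the
homotopy category of spectra. This is ``Brown representability for
homology''. Property [BRO] is what allows one to construct a spectrum by
writing down a homology theory. It should not be confused with Brown
representability for cohomology, which concerns functors on all of
$\ct$ and holds in every compactly generated category \cite{Neeman96}.

\begin{notation}\label{N0}
A \emph{functor} will mean an additive functor
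$\{\ct^c\}^{op}\ri\ab$. Functors form an abelian category $\mr$, and
$\pd$ is projective dimension in it. Homological functors will be called
\emph{exact}. A functor is \emph{realizable} if it is isomorphic to
$\y X$ with $X\in\ct$, and \emph{representable} if $X$ can be taken
compact. Modules are right modules, and $D(R)$ is the unbounded derived
category of a ring $R$.

The \emph{pure global dimension} $\pgldim\ct$ is the supremum of
$\pd\y X$ for $X\in\ct$. By \cite[Prop.~11.2]{Beligiannis} it equals the
supremum of $\pd F$ over all exact $F$. We use the second description
throughout.
\end{notation}

Two general results are known.

\begin{theorem}[Neeman \cite{Neeman97}, Beligiannis
\cite{Beligiannis}]\label{T0.1}\
\begin{roenumerate}
\item {\rm[BRM]} holds if and only if $\pgldim\ct\le1$.
\item {\rm[BRO]} holds if $\pgldim\ct\le2$.
\end{roenumerate}
\end{theorem}

Thus there is a criterion for [BRM], but only a sufficient condition for
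[BRO]. That [BRO] can fail was discovered by Christensen, Keller and
Neeman.

\begin{theorem}[\cite{CKN}]\label{T0.2}\
\begin{roenumerate}
\item Let $R$ be a coherent ring whose finitely presented modules have
finite projective dimension. If the pure injective dimension of some
module exceeds its injective dimension by $2$ or more, then {\rm[BRO]}
fails in $D(R)$.
\item For hereditary $R$, {\rm[BRO]} holds in $D(R)$ if and only if
$\pgldim D(R)\le2$.
\end{roenumerate}
\end{theorem}

Their proof uses the standard $t$--structure and the vanishing of high
$\Ext$ groups of modules. Later Benson, Krause and Schwede \cite{BKS}
identified a class in $\Ext^3$ which decides whether a module is a
summand of a realizable one. Muro and Ravent\'os \cite{MR} developed an
obstruction theory for realizing functors, and a transfinite version of
Theorem~\ref{T0.2}(ii). Recently Bird \cite{Bird} proved that the pure
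global dimension of any ring $R$ is at most $\pgldim D(R)$. These
results locate the obstructions, and show that the groups containing
them are often non-zero. They do not say when the obstructions
themselves are non-zero. We are left with three questions, the first two
of which go back to \cite{CKN}.

\begin{description}
\item[Q1] Does [BRO] imply $\pgldim\ct\le2$?
\item[Q2] Can one recognise particular exact functors as
non-realizable?
\item[Q3] Does [BRO] hold in the categories of homotopy theory where
$\ct^c$ is uncountable?
\end{description}

Our main result answers Q1. The following is the special case which is
easiest to state.

\medskip
\noindent{\bf Theorem~\ref{Tmain}.}\ \ {\em
Suppose $\ct$ has a set of compact generators $c$ for which every right
ideal of $\End(c)$ is countably generated. The following are equivalent:
\begin{roenumerate}
\item {\rm[BRO]} holds in $\ct$.
\item Every exact functor is a direct summand of a realizable one.
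\item $\pgldim\ct\le2$.
\end{roenumerate}}
\medskip

Only endomorphisms of degree zero enter the hypothesis, and $\ct$ need
not have a model. The theorem applies to $D(R)$ when $R$ is right
noetherian or has countable dimension over a field. It also applies to
derived categories of varieties, to stable module categories of finite
groups, and to modules over any ring spectrum with $\pi_0$ right
noetherian. The general version covers right coherent rings whose right
ideals have at most $\aleph_1$ generators. This bound is sharp: with
$\aleph_2$ in place of $\aleph_1$ the statement is false
(Example~\ref{EBoole}).

The theorem follows from a statement about individual functors, which is
our contribution to Q2. Take a subfunctor $I\subset\y c$, and make
$\y c/I$ exact by freely adjoining the missing elements. We call the
result a \emph{free exact extension} (Construction~\ref{Cfree}). We
impose on $I$ a condition called \emph{narrowness}
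(Definition~\ref{Dnarrow}), which holds if $\End(c)$ is right noetherian
or if $I(c)=0$.

\medskip
\noindent{\bf Theorem~\ref{Tlocal}.}\ \ {\em
Let $I\subset\y c$ be narrow, and let $H$ be a free exact extension of
$\y c/I$. If $\pd H\le2$, then $H$ is realizable. Otherwise $H$ is not
even a direct summand of a realizable functor.}
\medskip

Here is the idea. Let $N$ be the kernel of a map from a projective
functor onto $I$. A realization of $H$ produces a map from $N$ to a
functor $Z$ built out of finitely presented pieces. Evaluated on any
triangle, this map is a quasi-isomorphism of complexes. We wish to pull
back the cell structure of $Z$ to $N$. A quasi-isomorphism forgets
everything exact, so this cannot work in general. But the obstacles turn
out to lie in functors which are made of subquotients of $\y c$ and yet
vanish at $c$. Triangles detect every non-zero subfunctor of such a
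functor (Lemma~\ref{Lrigid}), and this forces the obstacles to vanish.

In the last section we give a simple test for $\pgldim\ct\ge3$, and
settle Q3 in two basic cases. Voevodsky \cite{Voevodsky} stated, and
Naumann and Spitzweck \cite{NS} proved, that Adams' theorem holds in the
motivic stable homotopy category $\SH(k)$ of a countable field. We find
exactly how far this extends.

\medskip
\noindent{\bf Theorem~\ref{Tmotivic}.}\ \ {\em
Let $k$ be a field of characteristic zero. Then $\SH(k)$ satisfies
{\rm[BRM]} if and only if $k$ is countable, and {\rm[BRO]} if and only
if $|k|\le\aleph_1$.}
\medskip

In particular, [BRO] for $\SH(\mathbb C)$ is equivalent to the continuum
hypothesis. The same is true for modules over Morava $E$--theory of
height at least $2$ (Theorem~\ref{Tprimes}).

\section{Pure global dimension: exact functors versus subfunctors of
representables}\label{S1}

In this section we express $\pgldim\ct$ in terms of subfunctors of
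representable functors. Apart from the notion of narrowness, the
material is standard homological algebra.

\begin{reminder}\label{Rbasic}
The category $\mr$ is the category of modules over an essentially small
additive category; see \cite{Krause}. An \emph{element} of $F$ is an
element of some $F(c)$. The functors $\y c$, $c\in\ct^c$, are finitely
generated projective generators.

A triangle $a\ri b\ri c\ri\Sigma a$ in $\ct^c$ gives a functor
\[
B=\operatorname{coker}(\y a\ri\y b)=\operatorname{im}(\y b\ri\y c).
\]
Every finitely presented functor has this form, and so does every
finitely generated subfunctor of $\y c$. Hence finitely presented
functors are closed under kernels, cokernels and extensions. The
triangle provides a projective resolution of $B$, so that
$\Ext^m(B,G)=0$ whenever $m\geq1$ and $G$ is exact.

Projective functors are exact. If two terms of a short exact sequence
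are exact functors, so is the third. An injective functor $E$ is
realizable: apply Brown representability for cohomology to
$X\mapsto\Hom(\y X,E)$.
\end{reminder}

\begin{defin}
A \emph{filtration} of a functor $F$ is a well-ordered continuous chain
of subfunctors running from $0$ to $F$. We call $F$ \emph{cellular} if
it has a filtration with finitely presented factors. We call $F$
\emph{coherent} if its finitely generated subfunctors are finitely
presented; $F$ itself need not be finitely generated. We write
$\fpd F\le n$ if $\Ext^m(F,G)=0$ for all $m>n$ and all exact $G$.
\end{defin}

In module theory, $\fpd$ is known as the FP--projective dimension.

\begin{lemma}\label{Lbasic}\
\begin{roenumerate}
\item If $F$ has a filtration whose factors have $\fpd\le n$, then
$\fpd F\le n$. In particular, cellular functors have $\fpd=0$.
\item Coherent functors are closed under subfunctors, extensions and
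directed unions. Cellular functors are coherent.
\item A countably generated coherent functor is cellular. A coherent
functor with at most $\aleph_1$ generators has $\fpd\le1$.
\item If $F$ is exact, then $\fpd F=\pd F$.
\end{roenumerate}
\end{lemma}

\begin{proof}
(i) Eklof's lemma \cite[Lemma~1]{ET} says that the vanishing of
$\Ext^1(-,G)$ passes from the factors of a filtration to the whole.
Apply it to $G$ and its cosyzygies.

(ii) Only extensions need comment. Let $F'$ and $F/F'$ be coherent, and
let $U\subset F$ be finitely generated. The image of $U$ in $F/F'$ is
finitely presented. So $U\cap F'$ is finitely generated, hence finitely
presented, and $U$ is finitely presented too. The second assertion
follows by transfinite induction.

(iii) A countably generated coherent functor is the union of an
increasing sequence of finitely presented subfunctors. A coherent
functor with at most $\aleph_1$ generators is therefore the union of a
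continuous chain of cellular subfunctors. The factors of this chain have
$\fpd\le1$, and (i) applies.

(iv) Clearly $\fpd F\le\pd F$. The syzygies $\Omega^mF$ in a projective
resolution are exact. If $\fpd F\le n$, then
$\Ext^{n+1}(F,\Omega^{n+1}F)=0$, and so $\Omega^nF$ is projective.
\end{proof}

The next statement is a form of Hill's lemma; see \cite{Stovicek}.

\begin{lemma}\label{LHill}
A cellular functor $Z$ has a family of subfunctors, which we will call
\emph{subcomplexes}, with the following properties.
\begin{roenumerate}
\item Any sum of subcomplexes is a subcomplex.
\item Every element of $Z$ lies in a countably generated subcomplex.
\item If $Z'$ is a subcomplex, then $Z/Z'$ is cellular.
\end{roenumerate}
\end{lemma}

\begin{proof}
Let $(Z_\xi)_{\xi\le\sigma}$ be a filtration with finitely presented
factors. Write $Z_{\xi+1}=Z_\xi+U_\xi$ with $U_\xi$ finitely generated.
Then $U_\xi\cap Z_\xi$ is finitely generated, so it lies in
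$\sum_{\eta\in s(\xi)}U_\eta$ for some finite $s(\xi)\subset\xi$. The
subcomplexes are the sums $Z[A]=\sum_{\xi\in A}U_\xi$, where
$A\subset\sigma$ contains $s(\xi)$ whenever it contains $\xi$.
Properties (i) and (ii) are clear.

We claim that $Z[A]\cap Z_\xi=Z[A\cap\xi]$. Write a non-zero element of
the left side as a sum of elements of the $U_\eta$, $\eta\in A$, with
the largest index $\eta$ as small as possible. If $\eta\ge\xi$, the last
term lies in $U_\eta\cap Z_\eta$ and can be rewritten using smaller
indices from $A$. This contradiction proves the claim.

The images of the $Z_\xi$ filter $Z/Z[A]$. By the claim, the $\xi$th
factor is $0$ if $\xi\in A$, and is $Z_{\xi+1}/Z_\xi$ otherwise.
\end{proof}

\begin{construction}\label{Cfree}
Let $M$ be a functor, let $a\ri b\ri c\ri\Sigma a$ be a triangle in
$\ct^c$, and let $x\in M(b)$ map to zero in $M(a)$. With $B$ as in
Reminder~\ref{Rbasic}, we may view $x$ as a map $B\ri M$. Pushing out
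along $B\subset\y c$ embeds $M$ in a functor $M'$. The quotient $M'/M$
is finitely presented, and $x$ comes from $M'(c)$.

Do this successively for all triangles and all $x$, and repeat the whole
process countably many times. We obtain an exact sequence
\[
\begin{CD}0@>>>M@>>>H@>>>Z@>>>0\end{CD}
\]
with $H$ exact and $Z$ cellular. The middle term of any such sequence
will be called a \emph{free exact extension} of $M$. The construction is
that of Eklof and Trlifaj \cite{ET}.
\end{construction}

\begin{lemma}\label{Lfree}\
\begin{roenumerate}
\item Let $H$ be a free exact extension of $\y c/I$, and let $n\ge0$.
Then $\pd H\le n+1$ if and only if $\fpd I\le n$.
\item If $\fpd F=0$, then $F$ is a direct summand of a cellular functor.
\end{roenumerate}
\end{lemma}

\begin{proof}
(i) For $G$ exact and $m\ge1$ we have
\[
\Ext^{m+1}(H,G)\cong\Ext^{m+1}(\y c/I,G)\cong\Ext^m(I,G).
\]
Now use Lemma~\ref{Lbasic}(iv).

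(ii) Write $F=P/M$, with $P$ a coproduct of representables. Let $H$ be a
free exact extension of $M$, and let $Z$ be the pushout of $P$ and $H$
under $M$. It is an extension of $H/M$ by $P$, hence cellular. The
sequence $0\ri H\ri Z\ri F\ri0$ splits.
\end{proof}

\begin{prop}\label{Ptest}
Let $\mathcal I$ be a class of subfunctors of representables, closed
under passing to subfunctors. Suppose that every non-zero $\y X$
receives a non-zero map from a member of $\mathcal I$. Then, for
$n\ge0$, we have $\pgldim\ct\le n+1$ if and only if $\fpd I\le n$ for
all $I\in\mathcal I$.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{Lfree}(i). For sufficiency, observe
that a subquotient of a member of $\mathcal I$ has $\fpd\le n+1$. Let
$F$ be a non-zero functor. Its injective hull is realizable, and so
receives a non-zero map from some $I\in\mathcal I$. The image of this
map meets $F$. Hence $F$ contains a non-zero subquotient of $I$. By
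transfinite induction every functor has a filtration by such
subquotients, and Lemma~\ref{Lbasic}(i) and (iv) finish the proof.
\end{proof}

\begin{remark}\label{Rsmall}
We may take $\mathcal I$ to consist of all subfunctors of
representables. With Lemma~\ref{Lbasic}(iii) we recover a known bound:
if a skeleton of $\ct^c$ has at most $\aleph_1$ morphisms, then
$\pgldim\ct\le2$. This applies when $\ct$ has a compact generator whose
graded endomorphism ring has cardinality at most $\aleph_1$.
\end{remark}

If $J\subset\y c$ is a subfunctor, then $J(c)$ is a right ideal of
$\End(c)$. Our chain condition concerns only these ideals. It puts no
bound on the number of generators of $J$.

\begin{defin}\label{Dnarrow}
A subfunctor $I\subset\y c$, with $c$ compact, is \emph{narrow} if
\begin{roenumerate}
\item for every $J\subset I$, the right ideal $J(c)$ has at most
$\aleph_1$ generators; and
\item for every finitely generated $J\subset I$, it is countably
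generated.
\end{roenumerate}
We say $\ct$ has \emph{enough narrow functors} if every non-zero $\y X$
receives a non-zero map from a narrow functor.
\end{defin}

\begin{example}\label{Enarrow}
(i) If all right ideals of $\End(c)$ are countably generated, then each
$\y\Sigma^nc$ is narrow. A category generated by such objects therefore
has enough narrow functors. The condition holds if $\End(c)$ is right
noetherian. It also holds if $\End(c)$ is an algebra over a commutative
noetherian ring, and is countably generated as a module over it.

(ii) Let $R$ be a right coherent ring whose right ideals have at most
$\aleph_1$ generators. If $J\subset\y R$ is generated by $d\ri R$, then
$J(R)$ is the image of the finitely generated module $H^0(d)$. Hence
$\y R$ is narrow, and $D(R)$ has enough narrow functors.

(iii) Any $I\subset\y c$ with $I(c)=0$ is narrow. For instance, let
$\ct$ be the derived category of upper triangular $2\times2$ matrices
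over an arbitrary ring. The two rows of the matrix ring fit in a
triangle $P_1\ri P_2\ri P_2/P_1\ri\Sigma P_1$. Each of its three maps
$b\ri c$ has $\ct(c,b)=0$, and so generates a narrow functor. If $\y X$
kills these maps and their suspensions, then $X=0$. Thus $\ct$ has
enough narrow functors.
\end{example}

\section{Brown representability bounds the pure global
dimension}\label{S2}

Evaluating a functor $F$ on a triangle $t$ of $\ct^c$, continued
indefinitely in both directions, gives a complex $F(t)$ of abelian
groups.

\begin{defin}
A map of functors $F\ri F'$ is a \emph{quasi-isomorphism} if
$F(t)\ri F'(t)$ induces an isomorphism in homology for every $t$.
\end{defin}

Any map between exact functors is a quasi-isomorphism. So is a filtered
colimit of quasi-isomorphisms. If two components of a map of short exact
sequences are quasi-isomorphisms, so is the third.

There is a second description. Let $B$ be finitely presented, and write
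$B=\operatorname{im}(\y b\ri\y c)$ as in Reminder~\ref{Rbasic}. Call a
map $B\ri F$ \emph{null} if it factors through a representable functor.
Since representables are exact, a map is null if and only if it extends
to $\y c$. Hence the group $[B,F]$ of maps modulo null maps is the
homology of
\[
F(c)\ri F(b)\ri F(a).
\]
Thus $[B,-]$ commutes with filtered colimits, and $\alpha$ is a
quasi-isomorphism if and only if $[B,\alpha]$ is bijective for all
finitely presented $B$.

\begin{lemma}\label{Lrigid}
Let $W$ be a quotient of a coproduct of subfunctors of $\y c$, and
suppose $W(c)=0$. Let $L\subset W$ be non-zero. Then there is a map
$U\ri L$, with $U$ finitely presented, such that the composite $U\ri W$
is not null.
\end{lemma}

\begin{proof}
Write $W$ as a sum of subfunctors, each a subquotient of $\y c$. Choose
as few of them as possible, say $W_1,\dots,W_n$, so that
$L'=L\cap(W_1+\dots+W_n)$ is non-zero. By minimality, $L'$ embeds in
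\[
(W_1+\dots+W_n)/(W_1+\dots+W_{n-1}),
\]
which is a quotient of $W_n$. Hence $L'$ is a subquotient of $\y c$, and
some finitely generated $U\subset\y c$ has a non-zero map to $L'$. If
$U\ri W$ were null, it would extend to $\y c$. But
$\Hom(\y c,W)=W(c)=0$.
\end{proof}

In the next lemma $\kappa$ may be much smaller than the number of
triangles in $\ct^c$. It is coherence which makes this possible.

\begin{lemma}\label{Lclosure}
Let $\alpha:F\ri F'$ be a quasi-isomorphism of coherent functors, and
let $\kappa$ be an infinite cardinal. Any subfunctors of $F$ and $F'$
with at most $\kappa$ generators are contained in subfunctors $F_1$ and
$F_1'$, again with at most $\kappa$ generators, such that $\alpha$
restricts to a quasi-isomorphism $F_1\ri F_1'$.
\end{lemma}

\begin{proof}
Consider the directed set of pairs $(U,V)$ of finitely generated
subfunctors $U\subset F$ and $V\subset F'$ with $\alpha(U)\subset V$.
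Both $U$ and $V$ are finitely presented. As $[V,\alpha]$ is surjective,
there is a map $\gamma:V\ri F$ such that $\alpha\gamma$ agrees with the
inclusion of $V$ modulo null maps. As $[U,\alpha]$ is injective,
$\gamma\alpha|_U$ agrees with the inclusion of $U$ modulo null maps.
Since $[U,-]$ and $[V,-]$ commute with filtered colimits, there is a
larger pair $(U^+,V^+)$ such that $\gamma(V)\subset U^+$ and these two
relations already hold in $[V,V^+]$ and $[U,U^+]$.

Choose a set of at most $\kappa$ pairs which covers the given
generators, and is closed under finite sums and under
$(U,V)\mapsto(U^+,V^+)$. Let $F_1$ and $F_1'$ be the unions of its
members, and let $B$ be finitely presented. A map $v:B\ri F_1'$ lands in
some $V$, and its class is the image of the class of $\gamma v$. If
$u:B\ri F_1$ has $\alpha u$ null, choose a pair so that $u$ lands in $U$
and $\alpha u$ is null as a map to $V$. Then $\gamma\alpha u$ is null as
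a map to $U^+$, and hence so is $u$. Thus $[B,F_1]\ri[B,F_1']$ is
bijective.
\end{proof}

\begin{notation}\label{Npres}
Let $I\subset\y c$ be generated by maps $f_i:d_i\ri c$ in $\ct^c$, for
$i\in\Lambda$. Given $S\subset\Lambda$, put
$P_S=\bigoplus_{i\in S}\y d_i$. Let $I_S$ and $N_S$ be the image and
kernel of $P_S\ri\y c$. We write $I_i$ for $I_{\{i\}}$, and omit the
subscript when $S=\Lambda$. Thus we have an exact sequence
\[
\begin{CD}0@>>>N@>>>P@>\pi>>I@>>>0,\end{CD}
\]
and $N_S=N\cap P_S$. All these functors are coherent. If $S$ is finite,
$N_S$ is finitely generated. If $S$ is infinite, it follows that $N_S$
has at most $|S|$ generators. Note also that $\fpd I_S\le1$ if and only
if $\fpd N_S=0$.
\end{notation}

The following lemma is the only place where we use a realization. The
device of testing realizability against the cone of a presentation is
borrowed from \cite{BKS}.

\begin{lemma}\label{Lcone}
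Let $H$ be a free exact extension of $M=\y c/I$. If $H$ is a direct
summand of some $\y Y$, then there is a quasi-isomorphism from $N$ to a
cellular functor.
\end{lemma}

\begin{proof}
Form a triangle
\[
\begin{CD}\coprod_i d_i@>>>c@>>>X@>>>\Sigma\coprod_i d_i .\end{CD}
\]
The composite $\y c\ri M\ri H\ri\y Y$ is induced by a map $c\ri Y$. This
map kills every $f_i$, and so extends to $X$. Composing $\y X\ri\y Y$
with the retraction onto $H$, we obtain a commutative diagram with exact
rows
\[
\begin{CD}
0@>>>M@>>>\y X@>>>\Sigma N@>>>0\\
@. @| @VVV @VVV @.\\
0@>>>M@>>>H@>>>H/M@>>>0,
\end{CD}
\]
where $\Sigma N=N\circ\Sigma^{-1}$. Both middle terms are exact
functors, so $\Sigma N\ri H/M$ is a quasi-isomorphism. Now desuspend.
\end{proof}

\begin{prop}\label{Pmain}
Suppose that $I$ is narrow, and that there is a quasi-isomorphism
$\alpha:N\ri Z$ with $Z$ cellular. Then $\fpd I\le1$.
\end{prop}

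\begin{proof}
By narrowness we may choose $\Lambda_*\subset\Lambda$, of cardinality at
most $\aleph_1$, with $I(c)=I_{\Lambda_*}(c)$. For each $i\in\Lambda$ we
may then choose a countable $\Lambda_i\subset\Lambda_*$ with
\begin{equation}\label{Ecover}
I_i(c)\subset I_{\Lambda_i}(c).
\end{equation}
Put $Q_i=N_{\Lambda_i\cup\{i\}}$. This is a countably generated
subfunctor of $N$.

The \emph{support} of a subfunctor $N'\subset N$ is the set of $i$ for
which the projection $N'\ri\y d_i$ is non-zero. Call $N'$
\emph{admissible} if it contains $N_{\Lambda_*}$, and contains $Q_i$ for
every $i$ in its support. It then also contains $Q_i$ for
$i\in\Lambda_*$.

Fix a family of subcomplexes of $Z$ as in Lemma~\ref{LHill}. A
\emph{good pair} $(N',Z')$ consists of an admissible $N'$ and a
subcomplex $Z'$, such that $\alpha$ restricts to a quasi-isomorphism
$N'\ri Z'$. The union of a non-empty chain of good pairs is good. We
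will exhaust $N$ by good pairs.

\smallskip
\noindent\emph{Step 1. If $(N',Z')$ is good, then $N/N'$ is coherent.}

The induced map $\bar\alpha:N/N'\ri Z/Z'$ is a quasi-isomorphism. Let
$S$ be the union of $\Lambda_*$ and the support of $N'$, and let $L$ be
the kernel of
\[
N/N'\ri Z/Z'\oplus P/P_S .
\]
The target is coherent, so it suffices to prove $L=0$. Note that
$L\subset N_S/N'$. Consider the functor
\[
W=P_S/(N'+P_{\Lambda_*}).
\]
For $i\in S$ we have $N_{\{i\}}\subset Q_i\subset N'$, so $W$ is a
quotient of $\bigoplus_{i\in S}I_i$. By \eqref{Ecover}, each element of
$\y d_i(c)$ is congruent modulo $Q_i(c)$ to an element of
$P_{\Lambda_*}(c)$. Hence $W(c)=0$.

The projection $P\ri P_S$ induces a map $\rho:N/N'\ri W$. It is
injective on $N_S/N'$, because
\[
N_S\cap(N'+P_{\Lambda_*})=N'+N_{\Lambda_*}=N'.
\]
So $\rho$ embeds $L$ in $W$. If $L\ne0$, Lemma~\ref{Lrigid} gives a
finitely presented $U$ and a map $v:U\ri L\subset N/N'$ for which
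$\rho v$ is not null. But $\bar\alpha v=0$, and $[U,\bar\alpha]$ is
injective. Hence $v:U\ri N/N'$ is null, and so is $\rho v$. This
contradiction shows that $L=0$.

\smallskip
\noindent\emph{Step 2. If $(N',Z')$ is good and $x$ is an element of
$N$, there is a good pair $(N'',Z'')$ containing $(N',Z')$, with $x$ in
$N''$ and $N''/N'$ countably generated.}

By Step 1, Lemma~\ref{Lclosure} applies to $\bar\alpha$. Start with the
subfunctor of $N/N'$ generated by $x$, and the zero subfunctor of
$Z/Z'$. Enlarge them by performing the following two operations
alternately, countably many times.
\begin{enumerate}[\upshape(a)]
\item Apply Lemma~\ref{Lclosure} with $\kappa=\aleph_0$.
\item Enlarge the first subfunctor so that its preimage in $N$ is
admissible, and the second so that its preimage in $Z$ is a subcomplex.
\end{enumerate}
Operation (b) needs only countably many new generators. For $Z$ this is
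Lemma~\ref{LHill}. For $N$, lift the countably many existing generators
to $N$, and add $Q_i$ for each coordinate $i$ which occurs in a lift.
The result is admissible, since the support of $Q_i$ lies in
$\Lambda_*\cup\{i\}$.

Let $N''/N'$ and $Z''/Z'$ be the unions. By (b), $N''$ is admissible and
$Z''$ is a subcomplex. By (a), the map $N''/N'\ri Z''/Z'$ is a
quasi-isomorphism. Hence so is $N''\ri Z''$.

\smallskip
\noindent\emph{Step 3. There is a good pair $(N_S,Z')$ with
$|S|\le\aleph_1$.}

Start with $N_{\Lambda_*}\subset N$ and $0\subset Z$. Alternately apply
Lemma~\ref{Lclosure} to $\alpha$ with $\kappa=\aleph_1$, and enlarge the
two subfunctors to some $N_{S_n}$ and some subcomplex. We can keep the
sets $S_n$ increasing, containing $\Lambda_*$, and of cardinality at
most $\aleph_1$, and the subcomplexes generated by at most $\aleph_1$
elements. Put $S=\bigcup_n S_n$. The functor $N_S$ is admissible because
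$\Lambda_*\subset S$, so the unions form a good pair.

\smallskip
Now begin with the pair of Step 3. Apply Step 2 at successor ordinals,
and take unions at limit ordinals, until $N$ is exhausted. We obtain a
filtration of $N/N_S$ whose factors are countably generated. They are
coherent by Step 1. By Lemma~\ref{Lbasic}, $\fpd(N/N_S)=0$. The same
lemma gives $\fpd I_S\le1$, that is, $\fpd N_S=0$. Hence $\fpd N=0$, as
required.
\end{proof}

\begin{theorem}\label{Tlocal}
Let $\ct$ be any compactly generated triangulated category. Let
$I\subset\y c$ be narrow, and let $H$ be a free exact extension of
$\y c/I$. The following are equivalent:
\begin{roenumerate}
\item $H$ is realizable.
\item $H$ is a direct summand of a realizable functor.
\item $\fpd I\le1$.
\item $\pd H\le2$.
\end{roenumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Longrightarrow$(ii) is trivial. Lemma~\ref{Lcone}
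and Proposition~\ref{Pmain} give (ii)$\Longrightarrow$(iii), and
Lemma~\ref{Lfree}(i) gives (iii)$\Longrightarrow$(iv).

The implication (iv)$\Longrightarrow$(i) is the known argument for
Theorem~\ref{T0.1}(ii), and works for any functor. Using an Eilenberg
swindle, choose a resolution
\[
0\ri\y X_2\ri\y X_1\ri\y X_0\ri H\ri0
\]
in which the $X_i$ are coproducts of compact objects. It comes from
unique maps $X_2\ri X_1\ri X_0$, and their composite is zero. Let $K$ be
the cone of the first map, so that $\y K=\y X_1/\y X_2$. The second map
extends to $K\ri X_0$, and the cone of this extension realizes $H$.
\end{proof}

\begin{theorem}\label{Tmain}
Suppose that $\ct$ has enough narrow functors. This is the case if $\ct$
has a set of compact generators $c$ for which every right ideal of
$\End(c)$ is countably generated. The following are equivalent:
\begin{roenumerate}
\item {\rm[BRO]} holds in $\ct$.
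\item Every exact functor is a direct summand of a realizable one.
\item $\pgldim\ct\le2$.
\end{roenumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{T0.1}.
Assume (ii). By Theorem~\ref{Tlocal}, every narrow functor has
$\fpd\le1$. Subfunctors of narrow functors are narrow, so
Proposition~\ref{Ptest} yields (iii).
\end{proof}

Condition (iii) depends only on $\ct^c$. For these categories, then,
[BRO] depends only on the compact objects.

\begin{corollary}\label{Cring}
Let $R$ be a ring whose right ideals are countably generated, or a right
coherent ring whose right ideals have at most $\aleph_1$ generators.
Then {\rm[BRO]} holds in $D(R)$ if and only if $\pgldim D(R)\le2$. In
particular, it fails whenever the ring $R$ has pure global dimension at
least $3$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{Tmain} with Example~\ref{Enarrow}. The last
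assertion uses Bird's inequality $\pgldim R\le\pgldim D(R)$; see
\cite{Bird}.
\end{proof}

\section{Failure of Brown representability and the continuum
hypothesis}\label{S3}

To apply our theorems we need lower bounds for $\fpd I$. We obtain them
by a cardinality argument of the kind used by Pierce \cite{Pierce} and
Osofsky \cite{Osofsky} for projective dimension. We keep
Notation~\ref{Npres}.

\begin{defin}
The family $f_i:d_i\ri c$, $i\in\Lambda$, is \emph{independent} if, for
any three distinct indices $i,j,l$, we have
\[
I_i\cap I_j\cap I_l\not\subset I_{\Lambda\setminus\{i,j,l\}} .
\]
\end{defin}

\begin{prop}\label{Pindep}
Let $I$ be generated by an independent family indexed by $\Lambda$.
\begin{roenumerate}
\item If $|\Lambda|\ge\aleph_1$, then $\fpd I\ge1$ and $\pgldim\ct\ge2$.
\item If $|\Lambda|\ge\aleph_2$, then $\fpd I\ge2$ and $\pgldim\ct\ge3$.
\end{roenumerate}
\end{prop}

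\begin{proof}
By Lemma~\ref{Lfree}(i), it suffices to bound $\fpd I$.

(i) Suppose $\fpd I=0$. By Lemma~\ref{Lfree}(ii), there is a cellular
$Z\supset I$ with a retraction $r:Z\ri I$. Call $S\subset\Lambda$
\emph{balanced} if $r(Z')=I_S\subset Z'$ for some subcomplex $Z'$. Every
infinite set lies in a balanced set of the same cardinality: alternately
enlarge $Z'$ to contain $I_S$, and $S$ so that $I_S$ contains $r(Z')$,
and take the union of the resulting sequence.

Choose a countably infinite balanced $S$, and $j\notin S$. We have
$I\cap Z'=I_S$, so $I/I_S$ embeds in $Z/Z'$ and is coherent. Hence
$I_j\cap I_S$ is finitely generated, and lies in $I_\Phi$ for some
finite $\Phi\subset S$. Any two distinct $i,l\in S\setminus\Phi$ now
contradict independence.

(ii) Suppose $\fpd I\le1$. This time there is a cellular $Z\supset N$
with a retraction $r:Z\ri N$. Call $S$ balanced if
$r(Z')=N_S\subset Z'$ for some subcomplex $Z'$. As before, every
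infinite set lies in a balanced set of the same cardinality.

Choose a balanced $S$ of cardinality $\aleph_1$, and $j\notin S$. Next
choose a countable balanced $T$, containing $j$ and infinitely many
elements of $S$. Finally choose $i\in S\setminus T$. Let $Z'$ be the sum
of the subcomplexes attached to $S$ and $T$. Then
$r(Z')=N_S+N_T\subset Z'$, so $N/(N_S+N_T)$ embeds in $Z/Z'$ and is
coherent. There is an isomorphism
\[
\frac{N_{S\cup T}}{N_S+N_T}\ \cong\ \frac{I_S\cap I_T}{I_{S\cap T}},
\]
which sends $p+p'$, with $p$ in $P_S$ and $p'$ in $P_T$, to $\pi(p)$. So
the right side is coherent as well.

The subfunctor $I_i\cap I_j$ of $I_S\cap I_T$ is finitely generated, by
Reminder~\ref{Rbasic}. Therefore $I_i\cap I_j\cap I_{S\cap T}$ is
finitely generated, and lies in $I_\Phi$ for some finite
$\Phi\subset S\cap T$. Any $l\in(S\cap T)\setminus\Phi$ contradicts
independence.
\end{proof}

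Our first use of this is to show that Theorem~\ref{Tmain} needs a
hypothesis.

\begin{example}\label{EBoole}
Let $R=\mathbb F_2[x_i\mid i<\omega_2]/(x_i^2-x_i)$. The maps
$x_i:R\ri R$ are independent, because $x_ix_jx_l$ is not in the ideal
generated by the other variables. Thus $\pgldim D(R)\ge3$.

On the other hand, $R$ is von Neumann regular, so every perfect complex
is a finite sum of suspensions of finitely generated projective modules.
A functor $F$ is therefore determined by the modules $F(\Sigma^nR)$, and
is realized by $\coprod_n\Sigma^nF(\Sigma^nR)$. Hence [BRO] holds. The
ring $R$ is coherent and has cardinality $\aleph_2$, so the bound
$\aleph_1$ in Corollary~\ref{Cring} cannot be raised.
\end{example}

\begin{theorem}\label{Tprimes}\
\begin{roenumerate}
\item Let $R$ be a commutative noetherian ring, with a maximal ideal
$\fm$ which contains at least $\aleph_2$ prime ideals. Then {\rm[BRO]}
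fails in $D(R)$.
\item Let $E_n$ be Morava $E$--theory of height $n\ge2$. The homotopy
category of $E_n$--modules satisfies {\rm[BRO]} if and only if the
continuum hypothesis holds.
\end{roenumerate}
\end{theorem}

\begin{proof}
In case (ii) we have $\pi_*E_n=R[u^{\pm1}]$, where $u$ has degree $2$
and
\[
R=W(\mathbb F_{p^n})[[u_1,\dots,u_{n-1}]].
\]
This ring has cardinality $2^{\aleph_0}$. Under the continuum
hypothesis, [BRO] follows from Remark~\ref{Rsmall}. We therefore assume
$2^{\aleph_0}\ge\aleph_2$ in this case, and write $\fm$ for the maximal
ideal of $R$.

In both cases the category has a compact generator $e$ with $\End(e)=R$
noetherian. We claim there are $\aleph_2$ pairwise incomparable primes
$\fq_i\subset\fm$, and maps of compact objects $f_i:d_i\ri c$ and
$0\ne z:e\ri c$, such that
\begin{enumerate}[\upshape(a)]
\item $\ct(e,d_i)\cong R/\fq_i$, and $f_i$ takes a generator of this
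module to $z$;
\item $\ct(\Sigma e,c)$ is killed by $\fm$.
\end{enumerate}
In case (i), choose $\aleph_2$ primes in $\fm$ of the same height. Let
$d_i$ and $c$ be Koszul complexes on generators of $\fq_i$ and $\fm$.
Expressing the first set of generators in terms of the second gives
$f_i$. In case (ii), use $\aleph_2$ of the principal primes $(u_1-pa)$,
$a\in\mathbb Z_p$. Let $d_i$ be the cone of the corresponding map
$E_n\ri E_n$, and let $c=E_n/(p,u_1,\dots,u_{n-1})$. The canonical map
$z:E_n\ri c$ is killed by $\fm$, and so extends to $d_i$.

By Theorem~\ref{Tmain} and Proposition~\ref{Pindep}, it remains to show
that the $f_i$ are independent. Given distinct $i,j,l$, form a triangle
\[
\begin{CD}
d@>>>d_i\oplus d_j\oplus d_l@>(f_i-f_j,\ f_j-f_l)>>c\oplus c@>>>\Sigma d.
\end{CD}
\]
The three composites $d\ri c$ agree, and define an element $g$ of
$I_i\cap I_j\cap I_l$. By (a) there is a map $w:e\ri d$ with $gw=z$. By
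(a) and (b), the ideal $\fm\fq_i\fq_j\fq_l$ kills $w$. For
$s\notin\{i,j,l\}$ this ideal is not contained in $\fq_s$, so every map
$d\ri d_s$ kills $w$. If $g$ were in $I_{\Lambda\setminus\{i,j,l\}}$, we
would have $z=gw=0$, which is false.
\end{proof}

\begin{example}
The local rings $\mathbb F_p[[x,y]]$ and $\mathbb Z_p[[x]]$ have
$2^{\aleph_0}$ elements and $2^{\aleph_0}$ primes. So [BRO] for either
derived category is equivalent to the continuum hypothesis. The theorem
also applies to $k[x,y]$ when $|k|\ge\aleph_2$; the method of \cite{CKN}
requires $|k|\ge\aleph_3$.
\end{example}

In the motivic case we do not know the endomorphism rings of a set of
generators. But Theorem~\ref{Tlocal} asks only for a single narrow
functor.

\begin{theorem}\label{Tmotivic}
Let $k$ be a field of characteristic zero. Then $\SH(k)$ satisfies
{\rm[BRM]} if and only if $k$ is countable, and {\rm[BRO]} if and only
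if $|k|\le\aleph_1$.
\end{theorem}

\begin{proof}
If $k$ is countable, then $\SH(k)^c$ has a countable skeleton and both
properties hold \cite{NS}. For any $k$, the category $\SH(k)^c$ is the
filtered colimit of the $\SH(k_0)^c$, where $k_0$ runs over the
countable subfields of $k$; this is the continuity of $\SH$
\cite[Appendix~C]{Hoyois}. So if $|k|\le\aleph_1$, then [BRO] holds by
Remark~\ref{Rsmall}.

For the converses we use Morel's theorem \cite{Morel}. If $\mathbf 1$ is
the motivic sphere, the graded ring
$\bigoplus_n\Hom(\Gm^{\wedge-n},\mathbf 1)$ is the Milnor--Witt ring
$K^{MW}_*(k)$. This ring is generated by symbols $[a]$ of degree $1$,
for $a\in k^\times$, and a central element $\eta$ of degree $-1$. The
symbols commute up to a central unit, and $\eta[a^2]=0$. The quotient by
$\eta$ is Milnor $K$--theory. Hence there is a ring homomorphism
\[
K^{MW}_*(k)\ri\Omega^*_{k/\mathbb Q},\qquad [a]\mapsto da/a,\quad
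\eta\mapsto0 .
\]

Let $k$ be uncountable, and let $(t_i)_{i\in\Lambda}$ be a transcendence
basis over $\mathbb Q$. Then $|\Lambda|=|k|$. Let $I\subset\y\mathbf 1$
be generated by the maps
\[
f_i=[t_i^2]:\ \Gm^{\wedge-1}\ri\mathbf 1 .
\]
Every element of $K^{MW}_{-1}(k)$ is a multiple of $\eta$. Hence
$I(\mathbf 1)=\sum_i[t_i^2]K^{MW}_{-1}(k)=0$, and $I$ is narrow.

For distinct $i,j,l$, the product $[t_i^2][t_j^2][t_l^2]$ is an element
of $I_i\cap I_j\cap I_l$. Its image in $\Omega^3_{k/\mathbb Q}$ is a
non-zero multiple of $dt_i\wedge dt_j\wedge dt_l$. The $dt_s$ form a
basis of $\Omega^1_{k/\mathbb Q}$, so this form is not in the ideal
generated by the remaining $dt_s$. Thus the family is independent.

Proposition~\ref{Pindep}(i) gives $\pgldim\SH(k)\ge2$, and [BRM] fails
by Theorem~\ref{T0.1}. If $|k|\ge\aleph_2$, then $\fpd I\ge2$ by
Proposition~\ref{Pindep}(ii). By Theorem~\ref{Tlocal}, a free exact
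extension of $\y\mathbf 1/I$ is then an exact functor which comes from
no motivic spectrum.
\end{proof}

\end{document}
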